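\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\Res{\operatorname*{Res}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\ii{\mathrm i}
\newcommand\dd{\,d}
\newcommand\ga{\alpha}
\newcommand\gb{\beta}
\newcommand\gd{\delta}
\newcommand\gl{\lambda}
\newcommand\gL{\Lambda}
\newcommand\gs{\sigma}
\newcommand\eps{\varepsilon}
\newcommand\vv{\mathbf V}
\newcommand\bN{\overline N}
\newcommand\bD{\overline D}
\newcommand\cK{\mathcal K}
\newcommand\step[1]{\par\smallskip\noindent\emph{#1}}

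\begin{document}

\title[Fragmentation trees with an arbitrary splitting law]
{The size of random fragmentation trees with an arbitrary splitting law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Janson and Neininger proved a phase transition for the size of a random
fragmentation tree, under a regularity condition on the splitting law. We
remove this condition. For every non-deterministic splitting law, the
fluctuations have exponent $\max(\theta,1/2)$, both almost surely and in mean
square. Here $\theta$ is the supremum of the real parts of those roots of the
characteristic equation that we call active; there may be infinitely many. The
size is asymptotically normal if $\theta<1/2$, and also if $\theta=1/2$ after
a sparse set of initial sizes is deleted.

We also show that the natural criterion ``asymptotically normal if and only if
$\theta\le1/2$'' is false in both directions. The main tool is a pointwise
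Laplace inversion theorem, proved by random sampling of the splitting law.
\end{abstract}

\maketitle

\section{The problem and results}

Let $b\ge2$, and let $\vv=(V_1,\dots,V_b)$ be a random vector with
$0\le V_j<1$ and $\sum_jV_j=1$. An object of size $x\ge1$ is divided in the
proportions $\vv$. Every resulting piece of size at least $1$ is divided in
turn, according to its own independent copy of $\vv$, until no such piece
remains. The pieces that get divided form the fragmentation tree, and $N(x)$
denotes their number. Our only further assumption is that \emph{the decreasing
rearrangement of $\vv$ is not a.s.\ constant}; otherwise $N(x)$ is not random.

For $\Re z>0$ put (with $0^z=0$)
\[
\Phi(z):=\sum_{j=1}^bV_j^z,\qquad \phi(z):=\E\Phi(z),\qquad \ga:=-\phi'(1)>0.
\]
A \emph{root} is a solution of the characteristic equation $\phi(\gl)=1$ with
$\Re\gl>0$. All roots have $\Re\gl\le1$, and $1$ is a simple root.

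Following a prediction of Dean and Majumdar \cite{DM}, Janson and Neininger
\cite[Theorem 1.3]{JN} showed that the fluctuations of $N(x)$ change from normal
to periodic when the second root crosses the line $\Re z=1/2$. They assume that
each $V_j$ is absolutely continuous on $(0,1)$, and point out that
$\limsup_{y\to\infty}|\phi(\gd+\ii y)|<1$ for a suitable $\gd$ is enough.
Either condition leaves only finitely many relevant roots. In contrast, a
non-lattice $\vv$ with finitely many values has infinitely many roots with real
parts tending to $1$. (We call $\vv$ \emph{lattice} if all finite $\ln V_j$
a.s.\ lie in a fixed discrete subgroup of $\mathbb R$.)

In general the roots alone do not determine the answer. The right object is the
random meromorphic function
\begin{equation}\label{F}
F(z):=\frac{1-\Phi(z)}{1-\phi(z)},\qquad \Re z>0 .
\end{equation}
We call a root \emph{active} if it is a pole of $F$ with positive probability.
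Its \emph{order} is the largest order of this pole that has positive
probability. A simple root $\gl$ is thus inactive exactly when $\Phi(\gl)=1$
a.s., a degeneracy noticed in \cite[Remark 1.6]{JN}. In particular, $1$ is
inactive. Define
\[
\theta:=\sup\{\Re\gl:\gl\text{ is an active root}\}\in[0,1],
\]
with $\theta:=0$ if no root is active. Our first result gives the exact
exponent of the fluctuations.

\begin{theorem}\label{T1}
Let $\theta^*:=\max(\theta,1/2)$. Then, almost surely,
\[
\limsup_{x\to\infty}\frac{\ln|N(x)-\E N(x)|}{\ln x}
=\limsup_{x\to\infty}\frac{\ln\Var N(x)}{2\ln x}=\theta^* .
\]
Moreover, $cx\le\Var N(x)\le x^{2\theta^*}(\ln x)^C$ for some $c,C>0$ and all
large $x$.
\end{theorem}

We next ask when
\begin{equation}\label{clt}
\frac{N(x)-\E N(x)}{\sqrt{\Var N(x)}}\overset{\mathrm d}\longrightarrow
\mathcal N(0,1)\qquad\text{as }x\to\infty .
\end{equation}
Say that $\theta>0$ is \emph{isolated} if, for some $\gs<\theta$, only finitely
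many active roots have real part greater than $\gs$. No restriction is put on
the inactive roots. In this case, let $p$ be the largest order of an active root
with real part $\theta$, and let $\gL_*$ be the set of such roots that have
order $p$. The random variables $C_\gl$ and $\Xi_\gl$ below are defined in
\eqref{C} and \eqref{Xi}; they are centred and non-degenerate.

\begin{theorem}\label{T2}\leavevmode
\begin{enumerate}
\item If $\theta<1/2$, then \eqref{clt} holds, with convergence of all moments.
In the non-lattice case $\Var N(x)\sim\gb x$, where
\begin{equation}\label{beta}
\gb=\frac1{2\pi\ga}\int_{-\infty}^\infty
\frac{\E|F(\frac12+\ii y)-1|^2}{\frac14+y^2}\dd y\in(0,\infty).
\end{equation}
In the lattice case, $\gb$ is replaced by a positive periodic function of
$\ln x$.
\item If $\theta=1/2$, then \eqref{clt} holds as $x\to\infty$ outside a set
$\mathcal E$ with
\[
\int_{\mathcal E\cap[1,X]}\frac{dx}x=O\bigl((\ln\ln X)^3\bigr).
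\]
If $\theta$ is isolated, then we may take $\mathcal E=\emptyset$, and
\begin{equation}\label{critvar}
\Var N(x)\sim\frac{x(\ln x)^{2p-1}}{(2p-1)\ga}\sum_{\gl\in\gL_*}\E|C_\gl|^2 .
\end{equation}
\item If $\theta>1/2$, and either $\theta$ is isolated or $\vv$ takes finitely
many values, then \eqref{clt} fails. In the isolated case we have, in $L^r$ for
every $r<\infty$,
\begin{equation}\label{per}
\frac{N(x)-\E N(x)}{x^\theta(\ln x)^{p-1}}
=\sum_{\gl\in\gL_*}\Xi_\gl\,x^{\ii\Im\gl}+O\Bigl(\frac1{\ln x}\Bigr).
\end{equation}
\end{enumerate}
\end{theorem}

It is tempting to conjecture that \eqref{clt} is equivalent to $\theta\le1/2$.
Both implications are false, so the provisos in (ii) and (iii) cannot be omitted.

\begin{theorem}\label{T3}\leavevmode
\begin{enumerate}
\item There is a vector $\vv$, taking three values, such that $\theta=1/2$ and
\eqref{clt} fails.
\item Every number in $(1/2,1)$ is the value of $\theta$ for some $\vv$ such
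that \eqref{clt} holds.
\end{enumerate}
\end{theorem}

\begin{remark}
Under the assumptions of \cite{JN}, any $\theta\ge1/2$ is isolated, and the
limit laws there follow from Theorem \ref{T2} and the expansion of the mean in
\cite[Theorem 3.1]{JN}. In general one must centre at $\E N(x)$ rather than at
$x/\ga$, even when $\theta=0$; see Example \ref{E1}.
\end{remark}

\begin{remark}
The closest later work is that of Iksanov, Kolesko and Meiners \cite{IKM} on
general branching processes. It contains the fragmentation model, allows
multiple roots, and identifies Gaussian fluctuations underneath the periodic
terms. It has been extended to more general characteristics \cite{BC} and to
several types \cite{KKM}. This theory requires finitely many roots in
$\Re z\ge1/2$ (modulo the period in the lattice case, for which see also Janson
\cite{J18}), together with an expansion of the mean up to $o(\sqrt x)$.
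Charmoy, Croydon and Hambly \cite{CCH} prove a central limit theorem whose
conditions they check from a rate in the renewal theorem. Our branching
mechanism is more special than in these papers, but we need neither finiteness
of the set of roots nor any expansion of the mean.
\end{remark}

Section \ref{Sprel} writes $N(x)-\E N(x)$ as a sum of martingale differences.
The key estimate for these is proved in Section \ref{Sinv} and applied to the
variance in Section \ref{Smean}. Theorems \ref{T1} and \ref{T2} are proved in
Section \ref{Sproof}. Section \ref{Sex} contains examples, and Section
\ref{Scounter} the proof of Theorem \ref{T3}.

\section{Further preliminaries}\label{Sprel}

Throughout, $c$, $C$ and implied constants are deterministic. They may depend on
the law of $\vv$ and may change between occurrences.

Attach independent copies $\vv^{(u)}$ of $\vv$ to the nodes $u$ of the infinite
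$b$-ary tree. A superscript $(u)$ on any function of $\vv$ means evaluation at
$\vv^{(u)}$. Let $L_\emptyset:=1$, $L_{uj}:=L_uV_j^{(u)}$, $S_u:=-\ln L_u$ and
$X_j:=-\ln V_j$. Sums over $u$ are taken in order of the generation $|u|$,
omitting nodes with $L_u=0$. Thus $N(e^t)=\#\{u:S_u\le t\}$. Put
\[
m(t):=\E N(e^t),\qquad \bN(t):=N(e^t)-m(t);
\]
both vanish for $t<0$. Let $(Z_k)$ be the random walk from $0$ whose steps
satisfy $\E f(Z_1)=\E\sum_jV_jf(X_j)$. Then $\E Z_1=\ga$ and, by induction,
\begin{equation}\label{many}
\E\sum_{|u|=k}L_uf(S_u)=\E f(Z_k).
\end{equation}
In particular $m(t)=O(e^t)$. As in \cite{IKM}, we work with a centred
characteristic:
\begin{equation}\label{D}
D(t):=\mathbf 1_{\{t\ge0\}}+\sum_jm(t-X_j)-m(t),
\qquad \bD(t):=\|D(t)\|_\infty .
\end{equation}
Conditioning on the first split shows that $\E D(t)=0$. Hence the measure $dm$
has Laplace transform $1/(1-\phi)$, and
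\begin{equation}\label{lap}
\int_0^\infty e^{-zt}D(t)\dd t=\frac{1-F(z)}z,\qquad\Re z>1 .
\end{equation}
Summing \eqref{D} over the tree gives a finite telescoping sum:
\begin{equation}\label{mart}
\bN(t)=\sum_uD^{(u)}(t-S_u).
\end{equation}

\begin{lemma}\label{Lmom}
Suppose that $\E f(s,\vv)=0$, and that $|f(s,\vv)|\le a_i$ a.s.\ for
$i\le s<i+1$, where $\sum_{i\ge0}e^ia_i^2<\infty$. Then, for every $r\ge2$, the
following series converges in $L^r$, and
\[
\Bigl\|\sum_uf(S_u,\vv^{(u)})\Bigr\|_r^2\le C_r\sum_{i\ge0}e^ia_i^2 .
\]
\end{lemma}

\begin{proof}
The terms are martingale differences. By the inequalities of Burkholder and
Minkowski, it suffices to show that $n_i:=\#\{u:i\le S_u<i+1\}$ satisfies
$\|n_i\|_r\le C_re^i$. Among the nodes counted by $n_i$, those with no counted
ancestor have $\sum L_u\le1$, so there are at most $e^{i+1}$ of them. Given these
nodes, the contribution of each of their subtrees is bounded by a copy of
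$N(e)$. All moments of $N(e)$ are finite \cite[Lemma 3.5]{JN}.
\end{proof}

The next lemma replaces the regularity conditions of \cite{JN}. Let $\gL$ be the
set of all roots.

\begin{lemma}\label{Lmin}
Let $0<\gs\le1$. There is an integer $\kappa$ such that each horizontal strip of
width $2$ contains at most $\kappa$ roots with $\Re\gl\ge\gs/2$, and
\begin{equation}\label{min}
|1-\phi(z)|\ge c\min\{1,\operatorname{dist}(z,\gL)\}^\kappa,\qquad\Re z\ge\gs .
\end{equation}
Furthermore, a.s., $|F(z)|\le Cr^{-\kappa}$ whenever the open disc with centre
$z$ and radius $r\le1$ lies in $\{\Re z>\gs\}$ and contains no active root.
\end{lemma}

\begin{proof}
We have $|1-\phi|\le b+1$ everywhere, and $|1-\phi(z)|\ge1-\phi(2)>0$ for
$\Re z\ge2$. Fix $y\in\mathbb R$ and map the right half-plane onto the unit disc
by $\zeta=(z-2-\ii y)/(z+2-\ii y)$. The rectangle $\gs/2\le\Re z\le2$,
$|\Im z-y|\le1$ is mapped into $|\zeta|\le\rho$, with $\rho<1$ independent of
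$y$. Jensen's formula bounds the number of zeros of $1-\phi$ in the disc
$|\zeta|<(1+\rho)/2$ by a constant $\kappa$.

Divide $1-\phi$ by the Blaschke product of these zeros for that disc. The
quotient $f$ has no zeros there, $|f|\le b+1$, and $|f|\ge1-\phi(2)$ at the
centre. Harnack's inequality for $\ln((b+1)/|f|)$ gives $|f|\ge c$ on
$|\zeta|\le\rho$. The Blaschke factor of a root $\gl$ has modulus at least
$c|z-\gl|$, and \eqref{min} follows.

Since $\gL$ is countable, a.s.\ all poles of $F$ are active roots. A disc as in
the statement contains a concentric circle at distance at least $r/(2\kappa+2)$
from $\gL$. Apply \eqref{min} on this circle, and then the maximum principle.
\end{proof}

For an active root $\gl$ of order $p$, define
\begin{equation}\label{C}
C_\gl:=-\frac1{(p-1)!\,\gl}\lim_{z\to\gl}(z-\gl)^pF(z).
\end{equation}
This variable is not a.s.\ zero. By Cauchy's formula it is bounded, and it has
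mean $0$ because $\E F=1$. If $\Re\gl>1/2$, Lemma \ref{Lmom} allows us to define
\begin{equation}\label{Xi}
\Xi_\gl:=\sum_uL_u^\gl C_\gl^{(u)}=C_\gl+\sum_jV_j^\gl\,\Xi_{\gl,j}.
\end{equation}
Here the $\Xi_{\gl,j}$ are the copies of $\Xi_\gl$ given by the $b$ principal
subtrees. We have $\E|\Xi_\gl|^2=\E|C_\gl|^2/(1-\phi(2\Re\gl))>0$.

\section{A pointwise inversion theorem}\label{Sinv}

\begin{theorem}\label{Tinv}
Let $0<\gs\le1$, and suppose that the set $\gL_\gs$ of active roots with
$\Re\gl>\gs$ is finite. Then, a.s., for all $t\ge0$,
\[
\Bigl|D(t)+\sum_{\gl\in\gL_\gs}\Res_{z=\gl}\frac{e^{tz}F(z)}z\Bigr|
\le C(1+t)^Ce^{\gs t}.
\]
\end{theorem}

Contour integration gives such a bound for averages of $D$ over exponentially
short intervals. The problem is to remove the averaging. For the mean, this is
done in \cite{JN} by monotonicity, but $D$ is not monotone. Nor is there a general
principle to appeal to: for Dirichlet series, passing from a bounded
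continuation to partial sums requires conditions on the frequencies, see
\cite{Sch}.

We write $F$, up to a negligible error, as the expectation of a function built
from a finite sample of split vectors. For this function only a few averaging
scales matter, and each is determined by a small part of the sample. The idea
is related to Maurey's empirical method and to sample compression in learning
theory. The scales are counted by the following variant of a lemma of Goemans,
see \cite{Rad,GGJ}.

\begin{lemma}\label{Lscales}
Let $d,n\ge2$ and $x_1,\dots,x_d,t\in\mathbb R$. The positive numbers of the form
$\sum_ic_ix_i-t$, with $c_i\in\{0,\dots,n\}$, meet only $O(d\ln(dn))$ of the
intervals $(2^k,2^{k+1}]$, $k\in\mathbb Z$.
\end{lemma}

\begin{proof}
Take one number from every second interval that is met, say $q$ numbers in all.
Each exceeds twice the preceding one, so their $2^q$ subset sums are distinct.
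Each subset sum is a combination of $x_1,\dots,x_d,-t$ with coefficients in
$\{0,\dots,qn\}$. Thus $2^q\le(qn+1)^{d+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tinv}]
We may assume that $t$ is large. Fix a realization of $\vv$ outside the null set
of Lemma \ref{Lmin}, so that $\Phi$ and $F$ are now non-random. No constant will
depend on this realization. Choose constants $R\ge3$ with $\phi(R)\le1/40$, and
$Y>1$ with $Y>1+|\Im\gl|$ for all $\gl\in\gL_\gs$. Put
\[
\gs_t:=\gs+1/t,\qquad n:=\lceil2Rt\rceil,\qquad\text{so that }2^{-n}e^{Rt}\le1 .
\]
By Lemma \ref{Lmin} there is $K=t^{C}$ such that $|F|\le K$ on the line
$\Re z=\gs_t$ and on the set $\{\Re z\ge\gs+1/(2t),\ |\Im z|\ge Y\}$. The same
holds a.s.\ for any independent copy of $F$.

We identify a signed measure $g$ on $[0,\infty)$ with its Laplace transform $G$,
and use the submultiplicative norm $\|G\|:=\int e^{-Rs}|g|(ds)$. For $j\ge0$ and
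$\gd=2^{-j}$, let
\[
I_j(G):=\frac1\gd\int_0^\gd g[0,t+s]\dd s
=\frac1{2\pi\ii}\int_{\Re z=R}e^{tz}G(z)\frac{e^{\gd z}-1}{\gd z^2}\dd z .
\]
With $\omega(s):=\max\{0,\min(s,1-s)\}$, the differences $J_j:=I_j-I_{j+1}$ are
\begin{equation}\label{J}
J_j(G)=\int\omega\bigl(2^j(s-t)\bigr)\,g(ds)
=\frac1{2\pi\ii}\int_{\Re z=R}e^{tz}G(z)\frac{(e^{\gd z/2}-1)^2}{\gd z^2}\dd z .
\end{equation}
The error made by averaging is
\[
T(G):=I_n(G)-g[0,t]=\sum_{j\ge n}J_j(G),\qquad |T(G)|\le Ce^{Rt}\|G\| .
\]

\step{Step 1: The average.}
In $I_n(F)$, move the contour to $\Re z=\gs_t$. The kernel is
$O(\min\{|z|^{-1},2^n|z|^{-2}\})$, so the new integral is $O(Kne^{\gs t})$. On
fixed small circles around the poles the kernel is $1/z+O(2^{-n})$, so the
residues differ by $O(1)$ from those in the theorem. By \eqref{lap}, the measure
with transform $F$ gives mass $1-D(t)$ to $[0,t]$. It therefore remains to prove
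\begin{equation}\label{goal}
T(F)=O(t^Ce^{\gs t}).
\end{equation}

\step{Step 2: Sampling.}
Let $M:=\lceil K^2t^2\rceil$. Take $nM$ independent copies of the split vector,
in blocks $0,\dots,n-1$ of size $M$. Let $\phi_i$ and $F_i=(1-\phi_i)/(1-\phi)$
be the averages over block $i$ of the corresponding copies of $\Phi$ and $F$. By
Markov's inequality, the event $\{\phi_0(R)\le1/20\}$ has probability at least
$1/2$. Write $\E'$ for expectation conditioned on this event, on which we define
\begin{equation}\label{G}
G:=\frac{1-\Phi}{1-\phi_0}\sum_{k=0}^{n-1}\prod_{i=1}^k
\frac{\phi_i-\phi_0}{1-\phi_0}
=\frac F{F_0}\sum_{k=0}^{n-1}\prod_{i=1}^k\Bigl(1-\frac{F_i}{F_0}\Bigr).
\end{equation}
Note that $\|G\|\le C2^n$. Given block $0$, the mean of $G$ is $F(1-\rho^n)$,
where $\rho:=(\phi-\phi_0)/(1-\phi_0)$ has $\|\rho\|\le1/2$. Hence
\begin{equation}\label{unb}
T(F)=\E'T(G)+O(1).
\end{equation}

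Call the $d:=b(nM+1)$ variables $X_j$ belonging to the fixed and the sampled
vectors \emph{letters}. Expand the first expression in \eqref{G}, using the
geometric series for $1/(1-\phi_0)$. This writes $G$ as a combination of terms
$e^{-zs}$, where $s$ is the sum of a word in the letters. If a word of length $l$
gets the additional weight $2^l$, then the sum of the norms of all terms has
$\E'$-mean at most
\[
\frac{3}{1-1/10}\sum_{k\ge0}\Bigl(\frac{1/20+1/10}{1-1/10}\Bigr)^k=4 .
\]
Thus $G=G'+G''$, where $G'$ collects the words of length at most $n$, and
\begin{equation}\label{split}
\E'\|G'\|\le4,\qquad\E'\|G''\|\le4\cdot2^{-n}.
\end{equation}

\step{Step 3: The relevant scales.}
Say that a word of length at most $n$, with sum $s$, \emph{selects} $j\ge n$ if
$2^{-n}\le2^j(s-t)\le1$. Each word selects at most $n+1$ indices. Let
$\mathcal J$ be the random set of all selected indices. Lemma \ref{Lscales}
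shows that always $|\mathcal J|\le t^C$.

For every $s$ we have $\sum_j\omega(2^j(s-t))\le1$, and the indices with
$2^j(s-t)<2^{-n}$ contribute at most $2^{1-n}$ to this sum. So \eqref{J} and
\eqref{split} give
\begin{equation}\label{irrel}
\E'\sum_{j\ge n,\ j\notin\mathcal J}|J_j(G)|
\le Ce^{Rt}\E'\bigl(2^{-n}\|G'\|+\|G''\|\bigr)=O(1).
\end{equation}

\step{Step 4: A single scale.}
For $\ell\in\mathbb Z$, let
$Q_\ell:=\{\gs_t\le\Re z\le R,\ \ell\le\Im z\le\ell+1\}$. Call $\ell$
\emph{good} if $|\ell|>Y+2$ and $|F_i-1|\le1/10$ on $Q_\ell$ for every $i<n$, and
\emph{bad} otherwise. For good $\ell$, the second expression in \eqref{G} shows
that $G$ is analytic on $Q_\ell$ with $|G|\le2K$. On $Q_\ell$, the kernel in
\eqref{J} is $O(\pi_j(\ell))$, where
\[
\pi_j(\ell):=\frac{2^{-j}}{1+4^{-j}\ell^2},\qquad \sum_\ell\pi_j(\ell)\le C .
\]
In \eqref{J}, replace the right side of each good rectangle by its other three
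sides. The horizontal sides cancel, except next to a bad rectangle. Consequently,
\begin{equation}\label{one}
|J_j(G)|\le CKe^{\gs t}+Ce^{Rt}(K+\|G\|)\sum_{\ell\text{ bad}}\pi_j(\ell).
\end{equation}
Sum this over $j\in\mathcal J$ and apply $\E'$. The first term gives
$O(t^Ce^{\gs t})$. The indices $|\ell|\le Y+2$ give $O(K)$, by \eqref{split} and
$\sum_{j\ge n}\pi_j(\ell)\le2^{1-n}$.

\step{Step 5: The remaining bad rectangles.}
Fix a word of length at most $n$, and condition on the at most $n$ sampled
vectors that it uses. This determines the indices that it selects. Let
$|\ell|>Y+2$ and $z\in Q_\ell$. The copies of $F(z)$ have mean $1$ and modulus
at most $K$. The conditioning changes the mean of $F_i(z)$ by at most
$(K+1)n/M=o(1)$. By Hoeffding's inequality, the conditional probability that
$|F_i(z)-1|>1/20$ is thus at most $Ce^{-cM/K^2}\le Ce^{-ct^2}$.

Cauchy's estimate gives $|F_i'|\le2Kt$ on $Q_\ell$, so it is enough to test
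$t^C$ points $z$. Hence $\ell$ is bad with conditional probability at most
$t^Ce^{-ct^2}$. There are at most $(d+1)^n=e^{O(t\ln t)}$ words, and passing from
$\E$ to $\E'$ costs at most a factor $2$. Therefore
\[
\E'\sum_{j\in\mathcal J}\ \sum_{\ell\text{ bad},\ |\ell|>Y+2}\pi_j(\ell)
\le e^{O(t\ln t)-ct^2}.
\]
Since $e^{Rt}(K+\|G\|)\le e^{Ct}$, these terms of \eqref{one} contribute $o(1)$.
Together with \eqref{unb} and \eqref{irrel}, this proves \eqref{goal}.
\end{proof}

\section{Mean and variance}\label{Smean}

Apply Theorem \ref{Tinv} with $\gs\in(\theta,1/2)$ if $\theta<1/2$, and with
$\gs=\theta$ otherwise. There are then no residues, and \eqref{mart} and Lemma
\ref{Lmom} give, for $r\ge2$ and $t\ge0$,
\begin{equation}\label{moments}
\|\bN(t)\|_r\le
\begin{cases}C_re^{t/2},&\theta<1/2,\\
C_r(1+t)^Ce^{\theta t},&\theta\ge1/2.\end{cases}
\end{equation}
If $\theta$ is isolated, we may take $\gs<\theta$ and obtain
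\begin{equation}\label{Diso}
D(t)=t^{p-1}\sum_{\gl\in\gL_*}C_\gl e^{\gl t}
+O\bigl((1+t)^{p-2}e^{\theta t}\bigr),\qquad t\ge0 .
\end{equation}
Put $w(t):=e^{-t}\E\bN(t)^2$ and $h(t):=e^{-t}\E D(t)^2$. The terms of
\eqref{mart} are orthogonal, so by \eqref{many},
\begin{equation}\label{w}
w(t)=\sum_{k\ge0}\E h(t-Z_k).
\end{equation}

\begin{lemma}\label{Lvar}
All assertions about $\Var N(x)$ in Theorems \ref{T1} and \ref{T2}(i),(ii) hold.
\end{lemma}

\begin{proof}
The function $h$ is right-continuous and has left limits. If it vanished
identically, then \eqref{lap} would give $\Phi=\phi$ a.s., which we have
excluded. So $h\ge c$ on some interval. In the lattice case with span $\varrho$,
this interval can be taken of the form $[k\varrho,(k+1)\varrho)$, since $D$ is
constant there. Blackwell's renewal theorem and \eqref{w} give
$\liminf_{t\to\infty}w(t)>0$.

The upper bound in Theorem \ref{T1} is contained in \eqref{moments}. Conversely,
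suppose that $\E D(t)^2=O(e^{2\gs t})$ with $\gs>0$. Then the integral in
\eqref{lap} a.s.\ converges absolutely for $\Re z>\gs$, and thus $\theta\le\gs$.
Since $\E\bN(t)^2\ge\E D(t)^2$, this identifies the exponent of the variance.

If $\theta<1/2$, then $h(t)=O(e^{-ct})$, so $h$ is directly Riemann integrable.
In the non-lattice case the key renewal theorem gives $w(t)\to\ga^{-1}\int h$,
which equals \eqref{beta} by \eqref{lap} and Plancherel's formula. In the lattice
case it gives
$w(t)=\varrho\ga^{-1}\sum_{k\in\mathbb Z}h(t+k\varrho)+o(1)$.

Finally, let $\theta=1/2$ be isolated. Then $\vv$ is non-lattice, since otherwise
$F$ would be periodic. By \eqref{Diso}, $h(t)=t^{2p-2}(P(t)+o(1))$, where $P$ is
a trigonometric polynomial with mean value $\sum_{\gL_*}\E|C_\gl|^2$. By
Blackwell's theorem, the renewal measure on $[i,i+1)$, translated to $[0,1)$,
converges weakly to $ds/\ga$. As $P$ is bounded and uniformly continuous, we may
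replace the renewal measure by $ds/\ga$ in \eqref{w}, with an error
$o(t^{2p-1})$. This yields \eqref{critvar}.
\end{proof}

The mean is needed only in Section \ref{Scounter}. For it, the smoothing argument
of \cite{JN} suffices once Lemma \ref{Lmin} is available.

\begin{lemma}\label{Lmean}
Let $0<\gs<1$, and suppose that the line $\Re z=\gs$ has positive distance from
$\gL$. Suppose also that the roots to its right are simple, have mutual distances
bounded below, and satisfy $\sum|\gl|^{-1/2}<\infty$. Then
\[
m(t)=\sum_{\Re\gl>\gs}\frac{e^{\gl t}}{-\gl\phi'(\gl)}
+O\bigl((1+t)e^{\gs t}\bigr),\qquad t\ge0,
\]
and the coefficients are $O(1/|\gl|)$.
\end{lemma}

\begin{proof}
Applying \eqref{min} on circles of fixed radius shows that $1/\phi'(\gl)=O(1)$.
Let $\gd:=e^{-2t}$. Then $m(t)$ lies between the averages of $m$ over $[t-\gd,t]$
and $[t,t+\gd]$, which are
\[
\frac1{2\pi\ii}\int_{\Re z=2}\frac{e^{tz}}{1-\phi(z)}\,
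\frac{e^{\pm\gd z}-1}{\pm\gd z^2}\dd z .
\]
Move the contour to $\Re z=\gs$, along horizontal segments that stay a fixed
distance from $\gL$. By Lemma \ref{Lmin}, such segments exist and the new integral
is $O((1+t)e^{\gs t})$. The residue at $\gl$ differs from the stated term by
$O(e^t|\gl|^{-1}\min\{1,\gd|\gl|\})=O(|\gl|^{-1/2})$.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}\label{Sproof}

We begin with one criterion for asymptotic normality and one against it.

\begin{lemma}\label{Lclt}
Let $t\to\infty$ along some set, and suppose that $k=k(t)$ satisfies
\[
\E|w(t-Z_k)-w(t)|=o(w(t)),\qquad
\phi(2)^k\sup_{0\le s\le t}e^{-2s}\E\bN(s)^4\to0 .
\]
Then \eqref{clt} holds for $x=e^t$ along this set.
\end{lemma}

\begin{proof}
By \eqref{w}, the terms of \eqref{mart} with $|u|<k$ have total variance
$e^t(w(t)-\E w(t-Z_k))=o(e^tw(t))$. Given the split vectors in these generations,
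the rest is a sum of independent centred variables, distributed as $\bN(t-S_u)$,
$|u|=k$. Their conditional variances add up to $e^t\sum_{|u|=k}L_uw(t-S_u)$. By
\eqref{many} and $\sum_{|u|=k}L_u=1$, this sum divided by $e^tw(t)$ tends to $1$
in $L^1$. Since $\E\sum_{|u|=k}L_u^2=\phi(2)^k$, the sum of their conditional
fourth moments has mean $o(e^{2t})$. As $w(t)\ge c$, Lyapunov's theorem applies
conditionally.
\end{proof}

\begin{lemma}\label{Lnot}
Suppose that there are constants $k$ and $B$, and arbitrarily large $t$, such that
\begin{equation}\label{top}
\sup_{s\le t}\bD(s)^2\le B^2\E\bN(t)^2,\qquad
\sum_{|u|\ge k}\bD(t-S_u)^2\le\tfrac12\E\bN(t)^2\quad\text{a.s.}
\end{equation}
Then \eqref{clt} fails.
\end{lemma}

\begin{proof}
Bound the terms of \eqref{mart} with $|u|<k$ trivially, and apply Hoeffding's
lemma successively to the others. For $z>0$ and these $t$, we get
\[
\E\exp\bigl(z\bN(t)/\|\bN(t)\|_2\bigr)\le\exp(b^kBz+z^2/4).
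\]
For large $z$ this is less than $e^{z^2/2}$, so Fatou's lemma rules out
\eqref{clt}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
\emph{Case} (i). The function $w$ is bounded, and by Lemma \ref{Lvar},
$\E|w(t-Z_k)-w(t)|\to0$ for each fixed $k$. By \eqref{moments}, Lemma \ref{Lclt}
applies if $k(t)\to\infty$ slowly enough, and all moments converge.

\step{Case} (ii). By \eqref{moments}, the second condition of Lemma \ref{Lclt}
holds whenever $k\ge C_1\ln t$, for a suitable $C_1$. If $\theta$ is isolated,
then \eqref{critvar} gives the first condition with $k=\lceil C_1\ln t\rceil$.

In general, let
\[
R_k(t):=\frac{1+w(t-Z_k)}{1+w(t)},\qquad e_k(t):=-\E\ln R_k(t).
\]
By \eqref{w}, $\E R_k(t)\le1$, and hence
\begin{equation}\label{jensen}
0\le\E\bigl(R_k(t)-1-\ln R_k(t)\bigr)\le e_k(t).
\end{equation}
Since $w$ vanishes on $(-\infty,0)$ and grows at most polynomially,
\[
\int_0^Te_k(t)\dd t=\E\int_{T-Z_k}^T\ln(1+w(t))\dd t\le Ck\ln T,\qquad T\ge2 .
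\]
Put $T_n:=\exp(2^n)$. For $T_{n-1}\le t<T_n$, take $k:=\lceil C_12^n\rceil$, and
call $t$ exceptional if $e_k(t)>2^{-n}$. The exceptional points in this interval
have measure $O(8^n)$, so those in $[0,T]$ have measure $O((\ln T)^3)$. Along the
other $t$, \eqref{jensen} shows that $R_k(t)\to1$ in probability. Then
$\E|R_k(t)-1|\le2\E(1-R_k(t))_+\to0$. As $w(t)\ge c$, Lemma \ref{Lclt} applies.

\step{Case} (iii), \emph{finitely many values}. Here $\E D(t)^2\ge c\bD(t)^2$, and
$\max_jV_j\le\rho$ for a constant $\rho<1$. Fix $\gs\in(1/2,\theta)$. The function
$e^{-\gs t}\bD(t)$ is locally bounded, but unbounded by the proof of Lemma
\ref{Lvar}. So there are arbitrarily large $t$ with
$\bD(s)\le2e^{-\gs(t-s)}\bD(t)$ for all $s\le t$. For these $t$,
\[
\sum_{|u|\ge k}\bD(t-S_u)^2\le4\bD(t)^2\sum_{|u|\ge k}L_u^{2\gs}
\le4\bD(t)^2\sum_{i\ge k}\rho^{(2\gs-1)i}.
\]
Thus \eqref{top} holds for a large fixed $k$.

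\step{Case} (iii), \emph{isolated $\theta$}. By \eqref{Diso}, for $t\ge1$ and all
$s\ge0$,
\[
\Bigl|\frac{D(t-s)}{t^{p-1}e^{\theta t}}
-\sum_{\gl\in\gL_*}C_\gl e^{-\gl s}e^{\ii t\Im\gl}\Bigr|
\le C\,\frac{1+s}t\,e^{-\theta s}.
\]
Lemma \ref{Lmom} now gives \eqref{per}.

Suppose that \eqref{clt} holds, and let
$Y(s):=\sum_{\gL_*}\Xi_\gl e^{\ii s\Im\gl}$. For each real $s$, Dirichlet's
approximation theorem gives $t_n\to\infty$ with $Y(t_n)\to Y(s)$ in $L^2$. By
\eqref{per}, $Y(s)$ is centred normal, possibly zero. Its variance $P(s)$ has mean
value $\sum_{\gL_*}\E|\Xi_\gl|^2$, so $P^*:=\sup P\in(0,\infty)$.

Let $\eta:=1-\max_jV_j>0$. On a small circle around $\gl\in\gL_*$ we have
$|1-\Phi|\le C\sqrt\eta$, and hence $|C_\gl|\le C\sqrt\eta$. Moreover,
$\sum_jV_j^{2\theta}\le(1-\eta)^{2\theta-1}\le1-(2\theta-1)\eta$. Conditioning on
$\vv$ in \eqref{Xi}, we get for $z>0$
\begin{align*}
e^{z^2P(s)/2}
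&\le\E\exp\Bigl(Cz\sqrt\eta+\frac{z^2}2\sum_jV_j^{2\theta}P(s-X_j)\Bigr)\\
&\le e^{z^2P^*/2}\,\E\exp\bigl(Cz\sqrt\eta-cz^2\eta\bigr).
\end{align*}
Taking the supremum over $s$ shows that the last expectation is at least $1$. But
it tends to $0$ as $z\to\infty$, by bounded convergence. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Only the almost sure statement remains. Divide $[n,n+1)$ into $O(e^n)$ intervals
$[t_i,t_{i+1})$ on each of which $m$ increases by at most $1$. By monotonicity,
$|\bN|\le1+|\bN(t_i)|+|\bN(t_{i+1}-)|$ on such an interval. The bound
\eqref{moments} extends to left limits. Using it with large $r$, the
Borel--Cantelli lemma gives $\bN(t)=O(e^{(\theta^*+\eps)t})$ a.s.\ for every
$\eps>0$, here with a random constant.

If $\theta\le1/2$, the matching lower bound follows from $w(t)\ge c$ and the
validity of \eqref{clt} along a sequence.

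Let $\theta>1/2$, and let $\gl$ be an active root with $\Re\gl>1/2$, of order $p$.
In the series $\Psi(z):=\sum_uL_u^z(\Phi^{(u)}(z)-\phi(z))$, generation $k$ has
$L^2$ norm at most $2b\,\phi(2\Re z)^{k/2}$. By Cauchy's formula, the series a.s.\
converges locally uniformly in $\Re z>1/2$. By \eqref{lap} and \eqref{mart}, the
Laplace transform of $\bN$ is $\Psi(z)/(z(1-\phi(z)))$ for $\Re z>1$. The
coefficient of $(z-\gl)^{-p}$ in this function is $(p-1)!\,\Xi_\gl$. Hence, if
$\Xi_\gl\ne0$, then $e^{-\gs t}\bN(t)$ is unbounded for every $\gs<\Re\gl$. It
thus suffices to show that $\Xi:=\Xi_\gl$ has no atoms.

Suppose that the largest atoms of $\Xi$ have mass $q>0$ and form the finite set
$A$. At least two $V_j$ are positive. Condition in \eqref{Xi} on $\vv$ and on all
but two of the corresponding subtrees. We find constants $a,a'\ne0$ and $z$ such
that $\P(a\Xi+a'\Xi'=z)\ge q$, where $\Xi'$ is an independent copy of $\Xi$. This
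forces $(z-a'\Xi')/a\in A$ a.s., so $\Xi$ takes a finite number $l$ of values.
The sum of two $l$-point subsets of $\mathbb C$ has at least $2l-1$ points, so
\eqref{Xi} gives $l=1$. This contradicts $\E\Xi=0<\E|\Xi|^2$.
\end{proof}

\section{Examples}\label{Sex}

\begin{example}[Infinitely many inactive roots]\label{E1}
Let $0<q<1$, and let $\vv$ be $(1-q,q,0)$ or $(1-q,q(1-q),q^2)$ with equal
probabilities. If $\xi$ is the indicator of the second value, then
\[
1-\Phi(z)=\bigl(1-q^z-(1-q)^z\bigr)(1+\xi q^z),\qquad
F(z)=\frac{1+\xi q^z}{1+q^z/2}.
\]
Thus $\theta=0$. By \eqref{lap}, $D(t)=\pm\frac13(1-(-\frac12)^k)$ with
$k=\lfloor t/\ln(1/q)\rfloor$. Computing $\int h$, we find that
$(N(x)-\E N(x))/\sqrt x$ is asymptotically normal with variance
\[
\gb=\frac{q(2-q)}{\ga(2+q)(4-q)} .
\]
If $\ln q/\ln(1-q)$ is irrational, there are non-real roots with real parts tending
to $1$, see \cite[Example 8.2]{JN}. They are poles of the Laplace transform of $m$,
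so $\E N(x)-x/\ga$ is not $O(x^{1-\eps})$ for any $\eps>0$.
\end{example}

\begin{example}[Infinitely many active roots]
Let $\vv$ be $(\frac13,\frac23)$ or $(\frac27,\frac57)$ with equal probabilities,
and let $\Phi_1,\Phi_2$ be the two values of $\Phi$. The logarithms of the four
entries are rationally independent. By Kronecker's theorem, for each $\eps>0$
there are $y_n\to\infty$ with $\Phi_1(z+\ii y_n)\to e^{\ii\eps}\Phi_1(z)$ and
$\Phi_2(z+\ii y_n)\to e^{-\ii\eps}\Phi_2(z)$. For small $\eps$, the average of the
two limits equals $1$ at a point $1+O(\eps^2)$, where the first limit is
$1+\ii\eps+O(\eps^2)\ne1$. By Hurwitz's theorem, $\theta=1$. So the fluctuations
have exponent $1$, and $N(x)$ is not asymptotically normal.
\end{example}

\section{Counterexamples}\label{Scounter}

\begin{proof}[Proof of Theorem \ref{T3}(i)]
We arrange that $D$ has tall, very narrow spikes, which most of the tree does not
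see.

\step{Step 1: The family.}
Let $v_1,v_2\in(\frac1{12},\frac1{10})$ and
$v_3:=1-4v_1-4v_2\in(\frac15,\frac13)$. An elementary cut produces four pieces of
type $1$, four of type $2$ and one of type $3$, where type $i$ has relative size
$v_i$. Put $H(z):=4(v_1^z+v_2^z)$ and $a:=1/H(1/2)\in(0.39,0.44)$. Let
$J\in\{1,2,3\}$ satisfy $\P(J\ge2)=2a$ and $\P(J=3)=a^2$; each value then has
probability at least $1/10$.

Let $\vv$ be the result of $J$ rounds of elementary cuts, where pieces of type $3$
are not cut again in later rounds, padded with zeros to a fixed length. Then
\[
1-\Phi=(1-H-v_3^z)\sum_{i<J}H^i,\qquad F=\frac{\sum_{i<J}H^i}{(1+aH)^2}.
\]
The active roots are the zeros of $1+aH$, and they have $\Re z\le1/2$. Write
$x_i:=-\ln v_i<3$. If $x_1/x_2$ is irrational, then $1-aH$ is a limit of vertical
translates of $1+aH$, so $\theta=1/2$ by Hurwitz's theorem.

By \eqref{lap}, $D$ is a step function with jumps at the points $ix_1+jx_2$,
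$i,j\ge0$. Expanding $F$ in powers of $H$ shows that $\bD(s)\le13e^s$. By Baire's
theorem and Lemma \ref{Lnot}, it is enough to find constants $k$ and $B$ with the
following property: for each $n$, the parameters $(x_1,x_2)$ for which \eqref{top}
holds at some $t\ge n$ contain a dense open set.

\step{Step 2: Special parameters.}
Call a parameter \emph{special} if $(x_1,x_2)=(n_1\varrho,n_2\varrho)$, where
$n_1,n_2$ are positive integers of opposite parity and $x_3/\varrho$ is irrational.
Special parameters are dense, because $x_3/\varrho$ is strictly monotone in
$\varrho$.

At a special parameter, $F$ is a rational function of $e^{-\varrho z}$. A pole on
$\Re z=1/2$ would give a number $\zeta$ with $\zeta^{n_1}=\zeta^{n_2}=-1$, which
the parities exclude. Hence $\bD(s)\le C_0e^{\gs s}$ for some $C_0$ and
$0<\gs<1/2$.

Fix a special parameter, and then a large $T$. Every $S_u$ has the form
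$ix_1+jx_2+lx_3$, where $l=l(u)$ counts the pieces of type $3$ in the ancestry of
$u$. Only finitely many triples $(i,j,l)$ are relevant up to time $T$. We can
therefore choose $\gd>0$, and then a neighbourhood of the special parameter, such
that throughout this neighbourhood
\begin{align}
\operatorname{dist}(S_u,\varrho\mathbb Z)&>2\gd
&&\text{if }S_u\le T\text{ and }l(u)\ge1,\label{far}\\
\bD(s)&\le(C_0+1)e^{\gs s}
&&\text{if }s\le T\text{ and }\operatorname{dist}(s,\varrho\mathbb Z)\ge\gd .
\label{calm}
\end{align}
Delete from the neighbourhood the finitely many lines on which two of the points
$ix_1+jx_2\le T$ coincide. We verify \eqref{top} for every remaining parameter.

\step{Step 3: The spike.}
When $J=1$, we have $F=\sum_r(r+1)(-aH)^r$. With $q:=4a\sqrt{v_1}=1-4a\sqrt{v_2}$,
the jump of $D$ at $s=ix_1+(r-i)x_2\in(0,T]$ then has modulus
\[
(r+1)\binom riq^i(1-q)^{r-i}e^{s/2}.
\]
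Taking $r=\lfloor T/3\rfloor$ and the best $i$, we obtain
$\Gamma:=\sup_{s\le T}e^{-s/2}\bD(s)\ge c\sqrt T$, with an absolute constant $c$.
Choose $t\le T$ with $e^{-t/2}\bD(t)\ge\Gamma/2$. If $T$ is large enough, then
$t\ge n$ because $\bD(t)\le13e^t$, and
$\operatorname{dist}(t,\varrho\mathbb Z)<\gd$ by \eqref{calm}. Moreover,
\[
\E\bN(t)^2\ge\bD(t)^2/10\ge\Gamma^2e^t/40,
\]
which is the first part of \eqref{top} with $B^2=40$.

Since all $V_j\le1/3$, no node with $i\le S_u<i+1$ is an ancestor of another, and
there are at most $e^{i+1}$ such nodes. By \eqref{far} and \eqref{calm}, the nodes
with $l(u)\ge1$ therefore contribute at most $C_1e^t$ to $\sum\bD(t-S_u)^2$, where
$C_1$ depends only on $C_0$ and $\gs$. The nodes of generation $i$ with $l(u)=0$
have $\sum L_u\le(4/5)^i$. Thus
\[
\sum_{|u|\ge k}\bD(t-S_u)^2\le C_1e^t+5(4/5)^k\Gamma^2e^t\le\Gamma^2e^t/80,
\]
if $k$ is a large absolute constant and $T$ is large enough. This is the second
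part of \eqref{top}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(ii)]
Fix the desired value $\theta\in(1/2,1)$. For $v$ in the simplex, put
$\tau(v):=(1-\sum_jv_j^{2\theta})^{1/2}$. Let $Z,Z'$ be independent standard
complex normal variables, independent of everything else. By a construction of
Riesz product type, we shall find a law of $\vv$, a number
$\gs_0\in(1/2,\theta)$, and numbers $\eps_k>0$ and $s_k\uparrow\infty$ with the
following properties.
\begin{itemize}
\item[(P1)] The roots in $\Re z>\gs_0$ are $1$ and $\gl_k,\bar\gl_k$ for $k\ge1$.
They are simple, $\Re\gl_k$ increases strictly to $\theta$, and
$\Im\gl_{k+1}>2\Im\gl_k>2$.
\item[(P2)] The variables $G_k:=(\Phi(\gl_k)-1)/\eps_k$ satisfy
$\E|G_k|^2\to\E\tau(\vv)^2>0$, and $(\vv,G_{k-1},G_k)$ converges in distribution
to $(\vv,\tau(\vv)Z,\tau(\vv)Z')$.
\item[(P3)] The amplitudes $A_k(t):=\eps_ke^{t\Re\gl_k}/|\gl_k\phi'(\gl_k)|$
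satisfy, for $k\ge2$,
\[
\sum_{j<k-1}A_j(s_k)<A_{k-1}(s_k)/k,\qquad A_k(s_k)<2^{-k}A_{k-1}(s_k).
\]
\end{itemize}

\step{Step 1: These properties suffice.}
By (P2), $\gl_k$ is active for large $k$, so $\theta$ has the desired value. Fix
$\gs\in(\gs_0,\Re\gl_1)$. Inserting Lemma \ref{Lmean} in \eqref{D} gives, for all
real $t$,
\[
D(t)=2\Re\sum_k\frac{\eps_ke^{\gl_kt}}{-\gl_k\phi'(\gl_k)}\,G_k+O(e^{\gs t}).
\]
The error term is centred. By \eqref{mart} and Lemma \ref{Lmom}, the same formula
holds in $L^2$ for $\bN(t)$, with $G_k$ replaced by
\[
Y_k:=\sum_uL_u^{\gl_k}G_k^{(u)},\qquad
\E|Y_k|^2=\frac{\E|G_k|^2}{1-\phi(2\Re\gl_k)}\to1 .
\]
The ratios $A_{j+1}/A_j$ increase with $t$. So (P3) shows that, for
$s_k\le t\le s_{k+1}$, the error and the terms with indices other than $k-1$ and
$k$ have total $L^2$ norm $o(A_{k-1}(t)+A_k(t))$. Hence \eqref{clt} follows if
$(Y_{k-1},Y_k)\to(Z,Z')$ in distribution; the convergence of $\E|Y_k|^2$ supplies
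the uniform integrability needed for the variance.

The generations $|u|\ge n$ contribute $O(\phi(2\gs_0)^{n/2})$ to $Y_k$ in $L^2$,
uniformly in $k$. For the generations $|u|<n$, pass to a subsequence along which
the vector in (P2) converges jointly with the phases of $V_j^{\gl_{k-1}}$ and
$V_j^{\gl_k}$, $j\le b$. In the limit, node $u$ contributes
$L_u^\theta\tau(\vv^{(u)})(\zeta_uZ^{(u)},\zeta'_uZ'^{(u)})$, where the unimodular
factors $\zeta_u,\zeta_u'$ are determined by the strict ancestors of $u$. Condition
on all $\vv^{(u)}$ and reveal the remaining variables node by node. By rotation
invariance, the sum is a pair of independent complex normal variables, each with
variance
\[
\sum_{|u|<n}L_u^{2\theta}\tau(\vv^{(u)})^2=1-\sum_{|u|=n}L_u^{2\theta}.
\]
This tends to $1$ in $L^1$ as $n\to\infty$, as required.

\step{Step 2: The initial law.}
Let $W$ be a large constant, specified in Step 3. We find $b$ and an absolutely
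continuous law $\P_0$ on the simplex, concentrated on
$\cK:=\{v:\sum_jv_j^\theta\ge W\}$, whose only root in $\Re z\ge\theta$ is $1$.

For $0<\gamma<1$, let $U_j:=B_j\prod_{i<j}(1-B_i)$ with independent
$B_j\sim\mathrm{Beta}(1-\gamma,1-\gamma+j\gamma)$. This is a Poisson--Dirichlet
partition of $1$ in size-biased order, and its $j$th largest term is a.s.\
asymptotic to a positive multiple of $j^{-1/\gamma}$ \cite[Chapter 3]{Pit}.
Therefore $\sum_jU_j^\gamma=\infty$ a.s., and
\[
1-\E\sum_jU_j^z=1-\E U_1^{z-1}=\frac{z-1}{z-\gamma},\qquad\Re z>\gamma .
\]
Let $\eps>0$. The law of $(U_1,\dots,U_n)$ is continuous in $\gamma$, so there are
$n$ and $\gamma<\theta$ with $\P(\sum_{j\le n}U_j^\theta>W)>1-\eps$. Take $b>n$
large, merge $U_b,U_{b+1},\dots$ into one piece, and condition on $\cK$. For the
resulting law, with function $\phi_0$, a constant multiple of $1-\phi_0(z)$ is
within $(W+2)\eps$ of $(z-1)/(z-\gamma)$ throughout $\Re z\ge\theta$. For small
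$\eps$, Rouch\'e's theorem gives the claim. Note that $\cK$ is compact and contains
no vertex of the simplex.

\step{Step 3: Random phases with a prescribed sum.}
For $v\in\cK$, divide the indices, in a Borel way, into three groups whose sums of
$v_j^\theta$ differ by at most $1$. For $\gs$ close to $\theta$, the group sums
$w_1,w_2,w_3$ of $v_j^\gs$ differ by at most $2$. Let $s\in\mathbb C$ with
$|s-1|\le1/10$, and let $\Theta$ be uniform on $[0,2\pi]$. If $W$ is large, the
implicit function theorem gives a smooth solution $(\gb_2,\gb_3)$, near
$(2\pi/3,-2\pi/3)$, of
\[
1+\frac{w_2}{w_1}e^{\ii\gb_2}+\frac{w_3}{w_1}e^{\ii\gb_3}
=\frac{se^{-\ii\Theta}}{w_1}.
\]
Put $\gb_1:=0$ and $\zeta_j:=e^{\ii(\Theta+\gb_l)}$ for $j$ in group $l$. Then
$\sum_jv_j^\gs\zeta_j=s$.

As a function of $\Theta$, each $\gb_l$ is a constant plus a first harmonic of size
$O(1/w_1)$, up to an error $O(w_1^{-2})$ in $C^1$. Hence the density of $\zeta_j$
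has the same form, with uniform error $O(w_1^{-2})$. We have $\E\zeta_j=0$ in group
$1$, and linearizing the equation gives
$\E\zeta_j=(\frac12\mp\frac{\ii}{2\sqrt3})s/w_1+O(w_1^{-2})$ in groups $2$ and $3$.
So, for large $W$,
\begin{equation}\label{harm}
\begin{gathered}
\Re\E\zeta_j\ge0,\qquad|\E\zeta_j^\ell|\le\tfrac1{10}\quad(\ell\ne0),\\
\sum_jv_j^\gs|\E\zeta_j^\ell|\le\tfrac1{10}\quad(|\ell|\ge2).
\end{gathered}
\end{equation}
Let $a_j(v)\in[0,1]$ be the value of $\Re\E\zeta_j$ for $(\gs,s)=(\theta,1)$. Thus
$\sum_ja_j(v)v_j^\theta=1$.

For the laws $\P_k$ to be constructed, write $\phi_k(z):=\E_k\Phi(z)$ and
$\chi_k(z):=\E_k\sum_ja_j(\vv)V_j^z$. By positivity and absolute continuity,
$\theta$ is the only zero of $\chi_0-1$ in $\Re z\ge\theta$, and it is simple.
Both $\phi_0$ and $\chi_0$ tend to $0$ as $|\Im z|\to\infty$. Choose
$\gs_0\in(1/2,\theta)$ so close to $\theta$ that the following hold:
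$\sum_j(v_j^{\gs_0}-v_j^\theta)\le1/10$ on the simplex, and $\phi_0-1$ and
$\chi_0-1$ have no further zeros in the strip $\Sigma:=\{\gs_0\le\Re z\le2\}$.
Fix a small disc $\Delta\subset\Sigma$ around $\theta$. For some $\eta\in(0,1/10)$,
the following then holds with $k=0$:
\begin{equation}\label{inv}
\inf_{\Sigma\setminus\Delta}|\chi_k-1|>2\eta,\quad\text{and $\chi_k-1$ has exactly
one zero in $\Delta$},
\end{equation}
counted with multiplicity.

\step{Step 4: Adding a pair of roots.}
Suppose that $\P_{k-1}$ is absolutely continuous, concentrated on $\cK$, and
satisfies \eqref{inv}. Suppose also that its roots in $\Sigma$ are $2k-1$ simple
roots in the interior. We choose, in this order, $\gs_k<\theta$ close to $\theta$,
a small $\eps_k$, a large integer $n_k$, and a large $y_k$.

Apply Step 3 with $\gs=\gs_k$ and
$s=1+\eps_k\tau(v)Z\mathbf 1_{\{|Z|^2\le1/\eps_k\}}$. Conjugate the vector $\zeta$
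with probability $1/2$, which does not change the law of $\sum_jv_j^{\gs_k}\zeta_j$.
Then convolve the law of $\zeta$ with the product Fej\'er kernel of order $n_k$. The
result has a density on the torus of the form
\[
g_k(v,\zeta)=\sum_{\nu\in\mathbb Z^b}c_\nu(v)\zeta^{-\nu}.
\]
The sum is finite, $c_0=1$, and $c_\nu=c_{-\nu}$ is real, bounded and Borel. With
$e_j$ the $j$th unit vector, $c_{\ell e_j}$ obeys the bounds for $\E\zeta_j^\ell$ in
\eqref{harm}. Define $\P_k$ by normalizing the measure
\[
g_k\bigl(v,(v_j^{\ii y_k})_{j\le b}\bigr)\,\P_{k-1}(dv).
\]

For every integrable $f$ on the simplex,
\begin{equation}\label{RL}
\int f(v)\prod_jv_j^{\ii\xi_j}\dd v\to0\qquad\text{as }|\xi|\to\infty
\text{ in }\mathbb R^b .
\end{equation}
Indeed, the hypersurface $\{x:\sum_je^{x_j}=1\}$ has non-vanishing Gaussian
curvature, so smooth compactly supported densities on it have Fourier transforms
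tending to $0$ \cite[Section VIII.3]{Stein}; the general case follows by
approximation in $L^1$.

Let $y_k\to\infty$. By \eqref{RL}, the normalizing constant tends to $1$, and the
law of $(\vv,(V_j^{\ii y_k})_j)$ under $\P_k$ converges weakly to
\begin{equation}\label{weak}
g_k(v,\zeta)\,\P_{k-1}(dv)\dd\zeta .
\end{equation}
In particular, $\P_k\to\P_{k-1}$. Furthermore, for bounded Borel functions $f_j$,
uniformly in $z\in\Sigma$,
\begin{equation}\label{bumps}
\E_k\sum_jf_j(\vv)V_j^z
=\sum_\ell\E_{k-1}\sum_jf_j(\vv)c_{\ell e_j}(\vv)V_j^{z-\ii\ell y_k}+o(1).
\end{equation}
This is because an index $\nu$ that is not a multiple of $e_j$ produces a frequency
$|\xi|\ge y_k$ in \eqref{RL}, whatever $\Im z$ is; uniformity in $\Re z$ follows
by compactness. The $\ell$th term in \eqref{bumps} tends to $0$ as
$|\Im z-\ell y_k|\to\infty$. So the finitely many terms are asymptotically
separated, and can be examined one at a time.

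First take $f_j=a_j$. The term $\ell=0$ is $\chi_{k-1}$, and each other term has
modulus at most $1/5$. Hence \eqref{inv} holds for $k$ when $y_k$ is large.

Next take $f_j=1$. The term $\ell=0$ is $\phi_{k-1}$, and each term with
$|\ell|\ge2$ has modulus at most $1/5$. The terms $\ell=\pm1$ are translates of
$\tilde\chi(z):=\E_{k-1}\sum_jc_{e_j}(\vv)V_j^z$. By the choice of $\gs_k$, $\eps_k$
and $n_k$, we can make $c_{e_j}$ uniformly close to $a_j$, so that
$|\tilde\chi-\chi_{k-1}|<\eta$ on $\Sigma$. By \eqref{inv}, $\tilde\chi-1$ then has
exactly one zero $\tilde\gs_k$ in $\Sigma$, and it is simple. Without the Fej\'er
kernel this zero would be $\gs_k$, because $\E s=1$. Thus $\tilde\gs_k\to\gs_k$ as
$n_k\to\infty$.

By Rouch\'e's theorem, for large $y_k$ the roots of $\P_k$ in $\Sigma$ are small
perturbations of the old ones, together with one new simple pair
$\gl_k,\bar\gl_k$. As $y_k\to\infty$,
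\[
\gl_k=\tilde\gs_k+\ii y_k+o(1),\qquad
\phi_k'(\gl_k)\to\tilde\chi'(\tilde\gs_k)\ne0 .
\]

\step{Step 5: Passing to the limit.}
We claim that the choices in Step 4 can be made so that, under $\P_k$:
\begin{itemize}
\item[(a)] $\max\{\Re\gl_{k-1},\theta-1/k\}<\Re\gl_k<\theta$ and
$\Im\gl_k>\max\{1,2\Im\gl_{k-1}\}$;
\item[(b)] $|\E|G_k|^2-\E\tau(\vv)^2|<1/k$, and the laws of $(\vv,G_{k-1},G_k)$ and
$(\vv,G_{k-1},\tau(\vv)Z')$ have Prokhorov distance less than $1/k$;
\item[(c)] the inequalities in (P3) hold for some $s_k>s_{k-1}+1$.
\end{itemize}
(For $k=1$, put $s_1:=0$ and omit everything that involves $k-1$.)

Property (a) is clear. For (b), note that $\Phi$ is Lipschitz on $\Sigma$, uniformly
in $\vv$, so $\gl_k$ may be replaced by $\gs_k+\ii y_k$ when $n_k$ and then $y_k$ are
large. Now use \eqref{weak}. The Fej\'er kernel changes
$\sum_jv_j^{\gs_k}\zeta_j$ by an amount that tends to $0$ in $L^2$ as
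$n_k\to\infty$, and the truncation of $Z$ is negligible for small $\eps_k$. For (c),
choose $s_k$ before $y_k$, so large that the first inequality holds under
$\P_{k-1}$. The second holds for large $y_k$, since $A_k(s_k)=O(1/y_k)$.

Weak convergence of laws on $\cK$ implies locally uniform convergence of $\phi$, so
simple roots move continuously. Hence (a)--(c) remain true in a closed weak
neighbourhood $\mathcal U_k$ of $\P_k$, on which $\gl_1,\dots,\gl_k$ stay simple and
stay in disjoint small discs in $\Re z>\gs_0$. Since $\P_k\to\P_{k-1}$ as
$y_k\to\infty$, we can take $\mathcal U_k\subset\mathcal U_{k-1}$, with diameters
tending to $0$. The laws $\P_k$ then converge to a law on $\cK$ that lies in every
$\mathcal U_k$. By Hurwitz's theorem, it has no other roots in $\Re z>\gs_0$. Thus
(P1) and (P3) hold, and (P2) follows from (b) for $k$ and $k-1$.
\end{proof}

\begin{remark}
The example in Theorem \ref{T3}(i) has inactive roots with real parts tending to
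$1$. We do not know whether the exceptional set in Theorem \ref{T2}(ii) is needed
when all roots other than $1$ satisfy $\Re\gl\le1/2$.
\end{remark}

\end{document}
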